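\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{An elementary proof of the Gaussian approximation\\
theorem for suprema of empirical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chernozhukov, Chetverikov and Kato
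that couples the supremum of an empirical process, indexed by a possibly
unbounded pre-Gaussian class, with the supremum of its Gaussian analogue.
The coupling is the quantile coupling. Its error is bounded by a Taylor
expansion in one variable, a Lindeberg comparison of the sample sizes $m$
and $2m$, and the Efron--Stein inequality. The proof needs neither Stein's
method, nor Strassen's theorem, nor Gaussian or Talagrand type concentration
inequalities. It also yields a somewhat stronger statement: four terms of the
original bound disappear, the constant is universal, and one coupling serves
for all values of the tuning parameters.
\end{abstract}

\section{Introduction}

Let $\bG_n$ be the empirical process of an i.i.d.\ sample of size $n$, indexed
by a class of functions $\mF$, and let $G_P$ be the centered Gaussian process
with the same covariance. The problem considered here is to construct a random
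variable $\tZ$ close to $Z$, where
\[
Z=\sup_{f\in\mF}\bG_n f,\qquad \tZ\stackrel{d}{=}\sup_{f\in\mF}G_Pf .
\]
Chernozhukov, Chetverikov and Kato \cite[Theorem 2.1]{CCK14} solved it with a
non-asymptotic bound on $|Z-\tZ|$ that is logarithmic in the covering number
of $\mF$ and asks for only three moments of the envelope. Their theorem allows
$\mF$ to grow with $n$, and it has become a standard tool for justifying
uniform confidence bands.

The proof in \cite{CCK14} replaces $\mF$ by a finite net and then has three
parts. The maximum over the net is compared with a Gaussian maximum by Stein's
method of exchangeable pairs, which requires bounds on the third derivative
tensor of a smoothed maximum and a local stability property of that tensor.
The two discretization errors are controlled by the moment inequalities of
\cite{BBLM05} and by the Borell--Sudakov--Tsirel'son inequality. Finally,
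Strassen's theorem gives the existence of $\tZ$.

Later work offers alternatives to the first part. The closest to our subject
is \cite{CCK16}, where a Slepian--Stein argument gives an improved bound for
VC type classes. That argument produces a truncated moment of a Gaussian
maximum, which is handled there under a growth condition on the entropy.
Lindeberg's method \cite{L22} was applied to smoothed maxima in \cite{C05}, and
to maxima of sums of random vectors in \cite{DZ20,KMB18,S19,K19}; see also
\cite{CMU26} for couplings of the whole vector. Substituting such an argument
for Stein's method leaves the other two parts of the proof in place. For the
different problem of approximation over rectangles, rates that are sharp up to
logarithms are now known \cite{CCKK26}. We do not try to improve the rate.

We keep the net and the smooth maximum of \cite{CCK14}, and simplify each of the
three parts.
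\begin{enumerate}
\item[1)] Adding one summand changes the smooth maximum through a single
scalar, so a Taylor expansion in \emph{one} variable suffices. Its remainder is
a weighted average of cubes of coordinates. We use it to compare the sample
sizes $m$ and $2m$, and we sum over $m=n,2n,4n,\dots$. No derivative tensors
and no Gaussian summands appear.
\item[2)] The theorem already contains a term that measures the error of the
empirical covariances. Given this term, the Efron--Stein inequality is enough
to control both discretization errors.
\item[3)] We test against monotone Lipschitz functions instead of indicators of
Borel sets. By Fubini's theorem, these functions measure the error of the
explicit quantile coupling.
\end{enumerate}
Beyond the usual facts on measurability and quantile transforms, the results
used without proof are the law of large numbers, the central limit theorem in
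fixed dimension (with no rate), and the Efron--Stein inequality. No result of
\cite{CCK14} is used. The individual devices have precedents, which are credited
where they occur; our contribution is the proof assembled from them.

\subsection{Organization}
Section \ref{sec:main} states the approximation theorem and deduces
Theorem 2.1 of \cite{CCK14} from it. Section \ref{sec:max} treats maxima of
random vectors and the quantile coupling. Section \ref{sec:dev} proves a
deviation inequality. Section \ref{sec:proof} combines these tools.

\subsection{Notation}
We write $Pf=\int f\,dP$, $\|f\|_{P,2}=(Pf^2)^{1/2}$ and
$e_P(f,g)=\|f-g\|_{P,2}$. The number $N(\mF,e_P,\delta)$ is the least number of
open $e_P$-balls of radius $\delta$, centered in $\mF$, that cover $\mF$. We put
$\|z\|_T=\sup_{t\in T}|z(t)|$ for a function $z$ on $T$,
$\|\xi\|_q=(\bE|\xi|^q)^{1/q}$ for a random variable $\xi$, and
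$a_+=\max\{a,0\}$. The set of non-decreasing $1$-Lipschitz functions
$\R\to\R$ is denoted by $\mH$, so that
\begin{equation}\label{eq:H}
h(a)-h(b)\le (a-b)_+,\qquad h\in\mH,\ a,b\in\R .
\end{equation}
The letter $C$ stands for a universal constant, not always the same one. As in
\cite{CCK14}, the probability space carries a random variable $U$ that is
uniform on $(0,1)$ and independent of the sample.

\section{Abstract approximation theorem}\label{sec:main}

Fix $n\ge3$ and an i.i.d.\ sample $X_1,\dots,X_n$ from a distribution $P$ on a
measurable space. Let $\mF$ be a class of measurable real functions with $Pf=0$
and $|f|\le F$ for all $f\in\mF$, where $F$ is measurable. Put
$P_nf=n^{-1}\sum_{i=1}^nf(X_i)$ and $\bG_n=\sqrt n(P_n-P)$. The assumptions are
those of \cite{CCK14}.
\begin{enumerate}
\item[(A1)] Each $f\in\mF$ is the pointwise limit of a sequence from a fixed
countable set $\mG\subset\mF$.
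\item[(A2)] $PF^q<\infty$ for some $q\ge2$.
\item[(A3)] There is a tight centered Gaussian element $G_P$ of
$\ell^\infty(\mF)$ with $\bE[G_Pf\,G_Pg]=P(fg)$.
\end{enumerate}
Under (A3), $(\mF,e_P)$ is totally bounded and almost every path of $G_P$ is
$e_P$-continuous \cite[Example 1.5.10]{VW96}. By dominated convergence, $\mG$ is
$e_P$-dense in $\mF$. Thus the suprema of $\bG_n$ and $G_P$ may be taken over
$\mG$. As in \cite{CCK14}, $G_P$ is extended linearly, so that
$G_P(f-g)=G_Pf-G_Pg$. Define $\mF\cdot\mF=\{fg:f,g\in\mF\}$ and
\begin{gather*}
\mF_\varepsilon=\{f-g:f,g\in\mF,\ e_P(f,g)<\varepsilon\|F\|_{P,2}\},\qquad
N(\varepsilon)=N(\mF,e_P,\varepsilon\|F\|_{P,2}),\\
\phi_n(\varepsilon)=\max\{\bE\|\bG_n\|_{\mF_\varepsilon},\
\bE\|G_P\|_{\mF_\varepsilon}\}.
\end{gather*}

\begin{theorem}[Quantile coupling of the suprema]\label{thm:main}
Assume (A1)--(A3), and let $\kappa\in(0,\infty)$ satisfy
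$\kappa^3\ge\bE[\sup_{f\in\mF}P_n|f|^3]$. Put $Z=\sup_{f\in\mF}\bG_nf$. There is
a random variable $\tZ\stackrel{d}{=}\sup_{f\in\mF}G_Pf$ such that, for all
$\varepsilon\in(0,1]$ and $\gamma\in(0,1)$,
\[
\bP\{|Z-\tZ|>K\Lambda_n(\varepsilon,\gamma)\}\le\gamma,
\]
where $K$ is a universal constant and
\begin{align*}
\Lambda_n(\varepsilon,\gamma)
&=\phi_n(\varepsilon)+\varepsilon\|F\|_{P,2}\log(e/\gamma)
+n^{-1/4}\gamma^{-1/2}(\bE\|\bG_n\|_{\mF\cdot\mF})^{1/2}\\
&\quad+n^{-1/6}\gamma^{-1/3}\kappa\log^{2/3}(eN(\varepsilon)).
\end{align*}
\end{theorem}

To state the original theorem, put $M=\max_{i\le n}F(X_i)$ and
$H_n(\varepsilon)=\log\max\{N(\varepsilon),n\}$.

\begin{corollary}[Theorem 2.1 of \cite{CCK14}]\label{cor:CCK}
In the setting of Theorem \ref{thm:main}, let (A2) hold with $q\ge3$. Then, for
all $\varepsilon\in(0,1]$ and $\gamma\in(0,1)$,
\[
\bP\{|Z-\tZ|>K(q)\Delta_n(\varepsilon,\gamma)\}
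\le\gamma\{1+\delta_n(\varepsilon,\gamma)\}+\frac{C\log n}{n},
\]
where $K(q)$ depends on $q$ alone, $c,C>0$ are universal, and
\begin{align*}
\Delta_n(\varepsilon,\gamma)
&=\phi_n(\varepsilon)+\gamma^{-1/q}\varepsilon\|F\|_{P,2}
+n^{-1/2}\gamma^{-1/q}\|M\|_q+n^{-1/2}\gamma^{-2/q}\|M\|_2\\
&\quad+n^{-1/4}\gamma^{-1/2}(\bE\|\bG_n\|_{\mF\cdot\mF})^{1/2}
H_n^{1/2}(\varepsilon)+n^{-1/6}\gamma^{-1/3}\kappa H_n^{2/3}(\varepsilon),\\
\delta_n(\varepsilon,\gamma)
&=\tfrac14P\big\{(F/\kappa)^3\,
1(F/\kappa>c\gamma^{-1/3}n^{1/3}H_n(\varepsilon)^{-1/3})\big\}.
\end{align*}
\end{corollary}

\begin{proof}
From $\log x\le x-1$ we get
$\log(e/\gamma)=1+q\log\gamma^{-1/q}\le q\gamma^{-1/q}$. Since $n\ge3$, we have
$H_n(\varepsilon)\ge1$ and $\log(eN(\varepsilon))\le2H_n(\varepsilon)$. Hence
$\Lambda_n\le q\Delta_n$, and we may take $K(q)=Kq$.
\end{proof}

\begin{remark}[Comparison of the two statements]
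Theorem \ref{thm:main} omits the two terms involving $M$ and the terms
$\gamma\delta_n$ and $n^{-1}\log n$. Moreover, the variable $\tZ$ of
\cite{CCK14} depends on $(\varepsilon,\gamma)$, whereas ours does not. \qed
\end{remark}

\section{A coupling inequality for maxima of i.i.d.\ sums}\label{sec:max}

Let $V_1,V_2,\dots$ be i.i.d.\ centered random vectors in $\R^p$, $p\ge1$, with
finite third moments, and let $Y\sim N(0,\bE[V_1V_1^T])$. For $m\ge1$, write
\[
S_m=\frac1{\sqrt m}\sum_{i=1}^mV_i,\qquad
L_m=m^{-3/2}\,\bE\Big[\max_{j\le p}\sum_{i=1}^m|V_{ij}|^3\Big].
\]
For $x\in\R^p$, we abbreviate $\max_{j\le p}x_j$ to $\max x$.

\begin{theorem}[A comparison inequality for maxima]\label{thm:max}
There is a universal constant $C_0$ such that, for every $h\in\mH$ and $r>0$,
\[
\bE h(\max S_n-r)-\bE h(\max Y)\le C_0\,r^{-2}L_n\log^2(ep).
\]
The same bound holds with $S_n$ and $Y$ interchanged.
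\end{theorem}

The next lemma turns such bounds into coupling inequalities. It is a one-sided
form of the classical formula for the $L^1$ transport distance on the line
\cite{V74}. Laha and Austern \cite{LA26} also bound the error of a quantile
coupling through its excess over a threshold, with a quadratic cost and a
normal target.

\begin{lemma}[Error of the quantile coupling]\label{lem:quantile}
Let $T$ and $T'$ be integrable random variables that are non-decreasing
functions of the same real random variable. Then
\[
\bE(T-T')_+=\max_{h\in\mH}\{\bE h(T)-\bE h(T')\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:H}, it suffices to find one $h$ that gives equality. Let
$D(t)=\bP(T>t)-\bP(T'>t)$ and $h(v)=\int_0^v1(D(t)>0)\,dt$. For each $t$, one of
the events $\{T>t\}$ and $\{T'>t\}$ contains the other. Hence, by Fubini's
theorem,
\[
\bE(T-T')_+=\int_\R\bP(T'\le t<T)\,dt=\int_{\{D>0\}}D(t)\,dt
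=\bE h(T)-\bE h(T').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
For $\beta>0$, replacing $(V_i,r,h)$ by
$(\beta V_i,\beta r,\beta h(\cdot/\beta))$ multiplies both sides by $\beta$. We
may therefore assume that $r=\log(ep)$, and the required bound is then $C_0L_n$.

\medskip
\textbf{Step 1}: Smoothing. Fix once and for all a $C^\infty$ probability density
$\omega$ on $\R$ supported in $[0,1]$, and set
\[
g(t)=\int h(t-\log p-u)\,\omega(u)\,du,\qquad
\ell(x)=\log\sum_{j=1}^pe^{x_j},\qquad \Phi=g\circ\ell .
\]
Since $h$ is $1$-Lipschitz, $|g^{(k)}|\le\int|\omega^{(k-1)}|\le C$ for
$k=1,2,3$, and $\Phi$ is $1$-Lipschitz for the maximum norm. Since $h$ is
non-decreasing and $\max x\le\ell(x)\le\max x+\log p$,
\[
h(\max x-r)\le\Phi(x)\le h(\max x).
\]
Both assertions of the theorem will thus follow from
\begin{equation}\label{eq:goal}
|\bE\Phi(S_n)-\bE\Phi(Y)|\le CL_n .
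\end{equation}

\textbf{Step 2}: An expansion in one variable. Let $\bar u=u1(|u|\le1)$. This
and other scalar operations are applied to vectors coordinatewise. Fix
$s\in\R^p$, and write $\av{x}=\sum_j\pi_jx_j$ for the average with weights
$\pi_j=e^{s_j-\ell(s)}$, which sum to one. We claim that there is a polynomial
$Q_s$ of degree at most two such that
\begin{equation}\label{eq:expansion}
|\Phi(s+\bar x)-Q_s(x)|\le C\av{|x|^3}\qquad\text{for all }x\in\R^p.
\end{equation}
Note that $Q_s$ is evaluated at the untruncated vector.

Indeed, $\Phi(s+\bar x)=\psi(w)$, where
\[
\psi(v)=g\big(\ell(s)+\log(1+v)\big),\qquad
w=\av{e^{\bar x}-1}\in[e^{-1}-1,\,e-1].
\]
On this interval the first three derivatives of $\psi$ are bounded by a
universal constant. For every real $u$,
\[
|e^{\bar u}-1|\le2|u|,\qquad |e^{\bar u}-1-u|\le2u^2,\qquad
|e^{\bar u}-1-u-u^2/2|\le2|u|^3 ;
\]
use the exponential series if $|u|\le1$, and $e^{\bar u}=1$ otherwise. Put
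$\rho=\av{|x|^3}^{1/3}$. Averaging these bounds and applying Jensen's inequality
gives
\[
|w|\le2\rho,\qquad |w-\av x|\le2\rho^2,\qquad |w-\av{x+x^2/2}|\le2\rho^3 .
\]
The first two bounds and $|\av x|\le\rho$ also give $|w^2-\av x^2|\le6\rho^3$.
Taylor's formula for $\psi$ at $0$, whose remainder is at most $C|w|^3$, now
yields \eqref{eq:expansion} with
\[
Q_s(x)=\psi(0)+\psi'(0)\av{x+x^2/2}+\tfrac12\psi''(0)\av x^2 .
\]

\textbf{Step 3}: Lindeberg's replacement. Let $\xi=(\xi_i)_{i\le m}$ and
$\eta=(\eta_i)_{i\le m}$ be two i.i.d.\ sequences in $\R^p$ with finite third
moments, the same mean and the same covariance matrix. Put
$L(\xi)=\bE[\max_j\sum_i|\xi_{ij}|^3]$, and define $L(\eta)$ likewise. We show
that
\begin{equation}\label{eq:swap}
\Big|\bE\Phi\Big(\sum_{i=1}^m\xi_i\Big)-\bE\Phi\Big(\sum_{i=1}^m\eta_i\Big)\Big|
\le C\{L(\xi)+L(\eta)\}.
\end{equation}
Only the two laws matter, so we take $\xi$ and $\eta$ independent. Since $\Phi$
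is $1$-Lipschitz and $|u-\bar u|\le|u|^3$, replacing all $\xi_i,\eta_i$ by
$\bar\xi_i,\bar\eta_i$ changes the left side by at most $L(\xi)+L(\eta)$. With
$s_i=\sum_{k<i}\bar\xi_k+\sum_{k>i}\bar\eta_k$, we have
\[
\Phi\Big(\sum_{i=1}^m\bar\xi_i\Big)-\Phi\Big(\sum_{i=1}^m\bar\eta_i\Big)
=\sum_{i=1}^m\{\Phi(s_i+\bar\xi_i)-\Phi(s_i+\bar\eta_i)\}.
\]
Condition on $s_i=s$. This fixes $Q_s$ and the weights $\pi_j$, and does not
change the law of $(\xi_i,\eta_i)$. The first two moments match, so
$\bE Q_s(\xi_i)=\bE Q_s(\eta_i)$. By \eqref{eq:expansion}, the conditional
expectation of the $i$th term is bounded in absolute value by
\[
C\sum_{j=1}^p\pi_j\big(\bE|\xi_{ij}|^3+\bE|\eta_{ij}|^3\big)
\le\frac Cm\{L(\xi)+L(\eta)\}.
\]
Here we used $m\bE|\xi_{ij}|^3=\bE\sum_k|\xi_{kj}|^3\le L(\xi)$, and the same for
$\eta$. Summing over $i$ proves \eqref{eq:swap}.

\medskip
\textbf{Step 4}: Doubling the sample size. Splitting a sum of $2m$ terms into
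halves shows that $L_{2m}\le2^{-1/2}L_m$. Apply \eqref{eq:swap} to
\[
\xi_i=\frac{V_i}{\sqrt m},\qquad \eta_i=\frac{V_{2i-1}+V_{2i}}{\sqrt{2m}},
\qquad 1\le i\le m .
\]
We have $L(\xi)=L_m$, and $L(\eta)\le4L_{2m}\le4L_m$ because
$|a+b|^3\le4(|a|^3+|b|^3)$. Hence $|\bE\Phi(S_m)-\bE\Phi(S_{2m})|\le CL_m$, and
for every $J\ge1$,
\[
|\bE\Phi(S_n)-\bE\Phi(S_{2^Jn})|\le CL_n\sum_{k\ge0}2^{-k/2}.
\]
By the central limit theorem, $S_m\to Y$ in law. The variables $\Phi(S_m)$ are
bounded in $L^2$, since $\Phi$ is Lipschitz and the covariance of $S_m$ does not
depend on $m$. Thus $\bE\Phi(S_m)\to\bE\Phi(Y)$, and letting $J\to\infty$ gives
\eqref{eq:goal}.
\end{proof}

\begin{remark}[Relation to earlier arguments]
By Theorem \ref{thm:max}, Lemma \ref{lem:quantile} and Markov's inequality, the
quantile coupling $(T,T')$ of $\max S_n$ and $\max Y$ satisfies
\[
\bP(|T-T'|>2r)\le2C_0\,r^{-3}L_n\log^2(ep).
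\]
This retains one of the four terms in Corollary 4.1 of \cite{CCK14}. That
corollary also allows non-identical distributions, which the approximation
theorem does not need. The averages $\av{\cdot}$ are the Gibbs averages familiar
from spin glasses (cf.\ \cite{C05}). Coordinatewise truncation is used in
\cite{CCK13}; in \eqref{eq:expansion} it requires no recentering and no
correction of the covariance. Step 4 is modelled on the classical contraction
proofs of the central limit theorem by ideal metrics (see \cite{Z97} for these
metrics). \qed
\end{remark}

\section{An inequality for empirical processes}\label{sec:dev}

We use the Efron--Stein inequality in the following form
\cite[Theorem 3.1]{BLM13}. Let $W$ be a square integrable function of
independent variables $X_1,\dots,X_n$, and let $W_i$ be its value when $X_i$ is
replaced by an independent copy $X_i'$. Then
\begin{equation}\label{eq:ES}
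\Var W\le\sum_{i=1}^n\bE(W-W_i)_+^2 .
\end{equation}
Its application to the variance of a supremum is standard
\cite[Chapter 11]{BLM13}. The idea of obtaining tail bounds by applying a variance
inequality at successive levels goes back to Gromov and Milman \cite{GM83}; see
also \cite[Section 3.6]{BLM13}.

\begin{theorem}[A deviation inequality]\label{thm:dev}
Let $\sigma>0$, and let $\mK$ be a countable class of measurable functions with
$Pf=0$ and $Pf^2\le\sigma^2$ for all $f\in\mK$.

(i) If $\bE\|\bG_n\|_\mK\le\mu<\infty$ and
$\bE[\sup_{f\in\mK}|P_nf^2-Pf^2|]\le d$, then for every integer $k\ge0$,
\[
\bE\big(\|\bG_n\|_\mK-2\mu-4k\sigma\big)_+^2\le2\cdot4^{-k}\sigma^2+3d .
\]

(ii) Let $G$ be a centered Gaussian process on $\mK$ with covariance $P(fg)$ and
$\bE\|G\|_\mK\le\mu<\infty$. Then the same inequality holds for $\|G\|_\mK$, with
$d=0$.
\end{theorem}

\begin{proof}
By monotone convergence, we may assume in both parts that $\mK$ is finite.

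(i) Adding the functions $-f$ to $\mK$ changes none of the quantities involved.
We may thus write $R:=\|\bG_n\|_\mK=\bG_n\hat f$, where $\hat f$ is the first
maximizer in a fixed ordering of $\mK$. Fix $t\ge2\mu$, and let $W=(R-t)_+$ and
$u(t)=\bE W^2$. By Markov's inequality, $\bP(R>t)\le1/2$. The Cauchy--Schwarz
inequality then gives $(\bE W)^2\le u(t)/2$, that is, $u(t)\le2\Var W$.

The function $\hat f$ still competes for the maximum after $X_i$ is replaced,
so
\[
(W-W_i)_+\le n^{-1/2}\,|\hat f(X_i)-\hat f(X_i')|\,1(R>t).
\]
Square this, integrate over $X_i'$ using $P\hat f=0$, and apply \eqref{eq:ES}.
Since $P_n\hat f^2+P\hat f^2\le2\sigma^2+\sup_{f\in\mK}|P_nf^2-Pf^2|$, we obtain
\begin{equation}\label{eq:level}
u(t)\le2\,\bE\big[(P_n\hat f^2+P\hat f^2)\,1(R>t)\big]
\le4\sigma^2\,\bP(R>t)+2d .
\end{equation}
In particular, $u(2\mu)\le2\sigma^2+2d$. Moreover,
$\bP(R>t+4\sigma)\le u(t)/(16\sigma^2)$, so \eqref{eq:level} at the level
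$t+4\sigma$ gives
\[
u(t+4\sigma)\le u(t)/4+2d .
\]
The assertion follows by induction on $k$.

(ii) Apply (i) to a sample of size $m$, with $\mu_m=\bE\|\bG_m\|_\mK$ and
$d_m=\bE[\max_{f\in\mK}|P_mf^2-Pf^2|]$, and let $m\to\infty$. The law of large
numbers in $L^1$ gives $d_m\to0$. The central limit theorem gives
$\|\bG_m\|_\mK\to\|G\|_\mK$ in law. These variables are bounded in $L^2$ because
$\mK$ is finite, so $\mu_m\to\bE\|G\|_\mK\le\mu$. Fatou's lemma for convergence
in law completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $Z^*=\sup_{f\in\mF}G_Pf$, and let $Q$ and $Q^*$ be the quantile functions of
$Z$ and $Z^*$. Let $\theta$ be the value of $\bP(Z<z)+U\,\bP(Z=z)$ at $z=Z$. Then
$\theta$ is uniform on $(0,1)$ and $Z=Q(\theta)$ almost surely
\cite[Proposition 2.1]{R09}. Define
\[
\tZ=Q^*(\theta)\stackrel{d}{=}Z^* .
\]

Fix $\varepsilon$ and $\gamma$, and write $\Lambda=\Lambda_n(\varepsilon,\gamma)$,
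$\sigma=\varepsilon\|F\|_{P,2}$ and $N=N(\varepsilon)$. We may assume that
$\Lambda<\infty$. We may also assume that $\sigma>0$, since otherwise $Z=\tZ=0$
almost surely. Choose $f_1,\dots,f_N\in\mF$ and, for each $g\in\mG$, an index
$j(g)$ with $e_P(g,f_{j(g)})<\sigma$. Then $\mK=\{g-f_{j(g)}:g\in\mG\}$ is a
countable subset of $\mF_\varepsilon$. Put
\[
Z_0=\max_{j\le N}\bG_nf_j,\qquad Z_0^*=\max_{j\le N}G_Pf_j,\qquad
R=\|\bG_n\|_\mK,\qquad R^*=\|G_P\|_\mK .
\]
Almost surely,
\begin{equation}\label{eq:net}
Z_0\le Z\le Z_0+R,\qquad Z_0^*\le Z^*\le Z_0^*+R^* .
\end{equation}
Both $\bE R$ and $\bE R^*$ are at most $\phi_n(\varepsilon)$, so $Z$ and $Z^*$ are
integrable.

We first bound $R$ and $R^*$. Expanding $(f-g)^2=f^2-2fg+g^2$ gives
\[
\bE\Big[\sup_{f\in\mK}|P_nf^2-Pf^2|\Big]
\le4n^{-1/2}\bE\|\bG_n\|_{\mF\cdot\mF}\le4\gamma\Lambda^2 .
\]
Apply Theorem \ref{thm:dev} with $\mu=\phi_n(\varepsilon)$ and
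$k=\lceil\log(1/\gamma)\rceil\le\log(e/\gamma)$. Since
$2\mu+4k\sigma\le4\Lambda$, $4^{-k}\le\gamma$ and $\sigma\le\Lambda$, both
$\bE(R-4\Lambda)_+^2$ and $\bE(R^*-4\Lambda)_+^2$ are at most
$14\gamma\Lambda^2$. The inequality $(y-\Lambda)_+\le y_+^2/(4\Lambda)$ then
yields
\begin{equation}\label{eq:osc}
\bE(R-5\Lambda)_+\le4\gamma\Lambda,\qquad \bE(R^*-5\Lambda)_+\le4\gamma\Lambda .
\end{equation}

Next we use Theorem \ref{thm:max} with $V_i=(f_j(X_i))_{j\le N}$ and
$r=\Lambda$. Here $L_n\le n^{-1/2}\kappa^3$, so that
$L_n\log^2(eN)\le\gamma\Lambda^3$. Together with \eqref{eq:H}, \eqref{eq:net} and
\eqref{eq:osc}, this gives, for every $h\in\mH$,
\[
\bE h(Z-6\Lambda)-\bE h(Z^*)
\le\bE h(Z_0-\Lambda)-\bE h(Z_0^*)+\bE(R-5\Lambda)_+
\le(C_0+4)\gamma\Lambda .
\]
The same holds with the starred and unstarred variables interchanged. Applying
Lemma \ref{lem:quantile} to the pairs $(Z-6\Lambda,\tZ)$ and $(\tZ-6\Lambda,Z)$,
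and adding the results, we obtain
\[
\bE\big(|Z-\tZ|-6\Lambda\big)_+\le2(C_0+4)\gamma\Lambda .
\]
By Markov's inequality, $\bP(|Z-\tZ|>K\Lambda)\le\gamma$ with $K=2C_0+14$. \qed

\end{document}
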